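\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}

\theoremstyle{definition}
\newtheorem*{dei}{Definition}
\newtheorem*{Rq}{\sc Remark}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\title{\bf Free monoids through an idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vallette's theorem on the free monoid in a
monoidal abelian category whose product preserves reflexive
coequalizers and sequential colimits. All the relations of his
construction come from one idempotent of $(I\oplus V)^{\bt 2}$. The
free monoid on $V$ is therefore the colimit of a diagram made of the
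powers of $I\oplus V$ alone, and its product and universal property
can be read off this diagram.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The formula $\bigoplus_n V^{\bt n}$ for the free monoid on an object
$V$ relies on the distributivity of the monoidal product over
coproducts \cite[VII.3]{MacLane}. Other formulas are available when
other colimits are preserved. G.M. Kelly \cite{Kelly} treated products
which preserve colimits on one side. E. Dubuc \cite{Dubuc} considered
the diagram formed by the powers of $I\oplus V$ and the insertions of
the unit, whose colimit is the free monoid if the product preserves it
on both sides. (See M. Blans and S. Linskens \cite{BL} for a recent
$\infty$-categorical account.)

These hypotheses fail for the product which defines properads. To
cover this case, B. Vallette \cite{Vallette} constructed the free
monoid in any monoidal abelian category with sequential colimits whose
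product preserves them and reflexive coequalizers. He divides each
power of $I\oplus V$ by a sum of relation objects and takes the
colimit of the quotients. Since the product is not additive, it takes
work to show that concatenation respects the relations. S. Lack
\cite{Lack} simplified the proof and extended it beyond abelian
categories. His argument, the simplest previous one that we know, has
three main ingredients. A case analysis shows that the insertions pass
to the quotients. An auxiliary finite limit shows that the product
preserves pushouts of regular epimorphisms. The $3$-by-$3$ lemma for
reflexive coequalizers then gives products between the quotients,
which are carried to the colimit.

Our starting point is that the morphism which generates the relations
is a split monomorphism. Dividing by it amounts to identifying an
idempotent $e$ with the identity, and every functor, additive or not,
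sends idempotents to idempotents. Vallette's object turns out to be
the colimit of Dubuc's diagram with one more generating arrow, namely
$e$. The product preserves this new colimit, because of the identity
$e(1-e)=0$, and Dubuc's formal argument applies. The case analysis,
the auxiliary limit, the $3$-by-$3$ lemma and the products between
quotients all disappear.

The construction and the theorem are Vallette's, and the idea of
viewing them as a correction of Dubuc's diagram is Lack's. Our
contribution is the idempotent and the proof built on it. It uses
subtraction of morphisms, so it does not give Lack's non-abelian
extension.

Section~\ref{conv} sets the notation, and Section~\ref{coinv} contains
the only fact about reflexive coequalizers that we need. The theorem
is proved in Section~\ref{constr}. Section~\ref{ex} describes the
idempotent in two examples.

\section{Conventions}\label{conv}

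Let $(\CA,\bt,I)$ be an abelian category with a monoidal structure. We
omit the associativity and unit isomorphisms, as the coherence theorem
allows \cite[VII.2]{MacLane}. Composition is written by juxtaposition,
and the identity of $A$ is written $1$ or $A$. Composition is
biadditive, but \emph{no additivity is assumed of $\bt$}, nor of any
other functor.

\begin{dei}[Admissible functor]
A \emph{reflexive coequalizer} is a coequalizer of two parallel
morphisms which have a common section. A functor $\CA\to\CA$ is
\emph{admissible} if it preserves reflexive coequalizers and
sequential colimits.
\end{dei}

\section{Reflexive coequalizers and idempotents}\label{coinv}

\begin{dei}[Coinvariants]
The object of \emph{coinvariants} of endomorphisms $e_1,\dots,e_N$ of
$X$ is the quotient
$$\pi\,:\,X\longrightarrow X\Big/\sum_{i=1}^N\im(1-e_i).$$
Thus $\pi$ is universal among the morphisms $f$ such that $fe_i=f$ for
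all $i$.
\end{dei}

\begin{lem}\label{key}
Let $e_1,\dots,e_N$ be idempotents of $X$, not necessarily commuting,
and let $G:\CA\to\CA$ preserve reflexive coequalizers. Every
$f:G(X)\to C$ such that $fG(e_i)=f$ for all $i$ factors uniquely
through $G(\pi)$.
\end{lem}

\begin{proof}
Let $q_0,\dots,q_N:X^{\oplus(N+1)}\to X$ be the projections, and put
$$d_i:=q_0+(1-e_1)q_1+\dots+(1-e_i)q_i\qquad(0\le i\le N).$$
The inclusion of the summand of index $0$ is a common section of $d_0$
and $d_N$, and $\pi$ is the cokernel of $d_N-d_0$. So $G(\pi)$ is the
coequalizer of $G(d_0)$ and $G(d_N)$. Since $e_i(1-e_i)=0$, we have
$e_id_i=e_id_{i-1}$, whence
$$fG(d_i)=fG(e_id_i)=fG(e_id_{i-1})=fG(d_{i-1})\qquad(1\le i\le N).$$
Therefore $fG(d_N)=fG(d_0)$.
\end{proof}

\begin{Rq}
This lemma is the counterpart for idempotents of
\cite[Proposition~3]{Vallette} and \cite[Lemma~2]{Lack}. Making a pair
reflexive by adding a summand is a standard device, used in both
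papers.
\end{Rq}

\section{Construction of the free monoid}\label{constr}

From now on, $\CA$ has sequential colimits and the functors $A\bt-$
and $-\bt A$ are admissible for every object $A$.

Fix an object $V$ and let $V_+:=I\oplus V$, with inclusions
$\eta:I\to V_+$, $\iota:V\to V_+$ and projections
$\varepsilon:V_+\to I$, $p:V_+\to V$. Let $V_n:=V_+^{\bt n}$, with
$V_0=I$. The insertions of the unit are the morphisms
$$\eta_i:=V_i\bt\eta\bt V_{n-i}\,:\,V_n\to V_{n+1}\qquad(0\le i\le n).$$
We put $\tau:=(\eta_0-\eta_1)\iota=\eta\bt\iota-\iota\bt\eta:V\to V_2$.

\begin{dei}[$\widetilde V_n$, after \cite{Vallette}]
Let $a,b:V\oplus V_2\to V_2$ be the morphisms with components
$(\tau,1)$ and $(0,1)$. For objects $A$ and $B$, the \emph{relation
object} $R_{A,B}\subset A\bt V_2\bt B$ is the image of
$\Ker(A\bt b\bt B)$ under $A\bt a\bt B$. One sets
$$\pi_n\,:\,V_n\longrightarrow
\widetilde V_n:=V_n\Big/\sum_{i=0}^{n-2}R_{V_i,V_{n-i-2}}.$$
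\end{dei}

Consider $r:=p\,(\varepsilon\bt V_+):V_2\to V$. As
$(\varepsilon\bt V_+)\eta_0=1$ and
$(\varepsilon\bt V_+)\eta_1=\varepsilon\bt\eta=\eta\varepsilon$, we
have $r\tau=p(1-\eta\varepsilon)\iota=1$.

\begin{dei}[The idempotents]
We set $e:=1-\tau r:V_2\to V_2$ and
$$e_i:=V_i\bt e\bt V_{n-i-2}\,:\,V_n\to V_n\qquad(0\le i\le n-2).$$
\end{dei}

From $r\tau=1$ we get $e^2=e$ and $e\tau=0$. In particular, the $e_i$
are idempotent. Moreover $e\eta_0=e\eta_1$ on $V_+$: this holds on $V$
because $e\tau=0$, and on $I$ because
$\eta_0\eta=\eta\bt\eta=\eta_1\eta$. By functoriality of $\bt$, we
obtain the following equalities of morphisms $V_n\to V_{n+1}$:
\begin{equation}\label{rel}
e_i\eta_i=e_i\eta_{i+1}\quad(0\le i\le n-1),\qquad
\eta_ne_i=e_i\eta_n\quad(0\le i\le n-2).
\end{equation}

\begin{lem}\label{relations}
One has $R_{A,B}=\im(1-A\bt e\bt B)$. Hence $\widetilde V_n$ is the
object of coinvariants of the idempotents $e_0,\dots,e_{n-2}$ of
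$V_n$.
\end{lem}

\begin{proof}
Write $G=A\bt-\bt B$. The inclusion $s$ of $V_2$ is a common section
of $a$ and $b$, so $G(V\oplus V_2)=\Ker G(b)\oplus\im G(s)$. The
difference $G(a)-G(b)$ agrees with $G(a)$ on the first summand and
vanishes on the second, so its image is $R_{A,B}$.

Since $ea=eb$, this image is contained in $\Ker G(e)=\im(1-G(e))$.
Conversely, the morphism $t:V_2\to V\oplus V_2$ with components
$(-r,1)$ satisfies $at=e$ and $bt=1$, so that
$G(e)-1=(G(a)-G(b))\,G(t)$.
\end{proof}

By Lemma~\ref{relations} and the first part of \eqref{rel}, the
morphism $\pi_{n+1}\eta_i$ does not depend on $i$. By the second part,
it is invariant under $e_0,\dots,e_{n-2}$. It is thus equal to
$\widetilde\eta\,\pi_n$ for a unique
$\widetilde\eta:\widetilde V_n\to\widetilde V_{n+1}$.

\begin{dei}[$\F(V)$, after \cite{Vallette}]
The object $\F(V)$ is the colimit of
$$\widetilde V_0\xrightarrow{\ \widetilde\eta\ }\widetilde V_1
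\xrightarrow{\ \widetilde\eta\ }\widetilde V_2
\xrightarrow{\ \widetilde\eta\ }\cdots.$$
We write $j_n:\widetilde V_n\to\F(V)$ for the canonical morphisms and
$\kappa_n:=j_n\pi_n$.
\end{dei}

Let $\D$ be the diagram whose objects are the $V_n$ and whose arrows
are all the $\eta_i$ and all the $e_i$. In other words, its arrows are
the morphisms $V_l\bt\gamma\bt V_m$ with $\gamma\in\{\eta,e\}$. The
$\kappa_n$ form a cocone on $\D$.

\begin{pro}\label{colim}
For every admissible functor $G$, the morphisms $G(\kappa_n)$ exhibit
$G(\F(V))$ as the colimit of $G(\D)$. In particular, $\F(V)$ is the
colimit of $\D$.
\end{pro}

\begin{proof}
Let $f_n:G(V_n)\to C$ be a cocone on $G(\D)$. By Lemmas~\ref{key}
and~\ref{relations}, we have $f_n=\widetilde f_n\,G(\pi_n)$ for a
unique $\widetilde f_n$. Since
$$\widetilde f_{n+1}\,G(\widetilde\eta)\,G(\pi_n)=f_{n+1}\,G(\eta_n)=f_n,$$
uniqueness gives $\widetilde f_{n+1}G(\widetilde\eta)=\widetilde f_n$.
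As $G$ preserves sequential colimits, there is a unique
$f:G(\F(V))\to C$ such that $fG(j_n)=\widetilde f_n$ for all $n$, or
equivalently $fG(\kappa_n)=f_n$ for all $n$.
\end{proof}

The rest is the formal argument that underlies Dubuc's construction.

\begin{thm}[Free monoid, \cite{Vallette}]\label{main}
Let $(\CA,\bt,I)$ be a monoidal abelian category with sequential
colimits, whose product preserves sequential colimits and reflexive
coequalizers in each variable. For every object $V$, there is a unique
morphism $\bar\mu:\F(V)\bt\F(V)\to\F(V)$ such that
\begin{equation}\label{mu}
\bar\mu\,(\kappa_m\bt\kappa_n)=\kappa_{m+n}\qquad(m,n\ge0).
\end{equation}
The triple $(\F(V),\bar\mu,\kappa_0)$ is a monoid, and
$u:=\kappa_1\iota:V\to\F(V)$ makes it the free monoid on $V$.
\end{thm}

\begin{proof}
Write $F=\F(V)$. Applying Proposition~\ref{colim} to one factor at a
time, we see that each of the families $(\kappa_n)$,
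$(\kappa_m\bt\kappa_n)$ and $(\kappa_l\bt\kappa_m\bt\kappa_n)$ is
jointly epimorphic. In particular, \eqref{mu} has at most one
solution.

\emph{The product.} If $\delta$ is an arrow of $\D$, then so are
$V_m\bt\delta$ and $\delta\bt V_n$. For fixed $m$, the $\kappa_{m+n}$
therefore form a cocone on $V_m\bt\D$, and Proposition~\ref{colim}
gives $\mu_m:V_m\bt F\to F$ with $\mu_m(V_m\bt\kappa_n)=\kappa_{m+n}$.
For an arrow $\delta:V_m\to V_{m'}$ of $\D$ and every $n$, we have
$$\mu_{m'}(\delta\bt F)(V_m\bt\kappa_n)
=\kappa_{m'+n}(\delta\bt V_n)=\kappa_{m+n},$$
so $\mu_{m'}(\delta\bt F)=\mu_m$. Thus the $\mu_m$ form a cocone on
$\D\bt F$, and Proposition~\ref{colim} gives $\bar\mu$ satisfying
\eqref{mu}.

Both $\bar\mu(\bar\mu\bt F)$ and $\bar\mu(F\bt\bar\mu)$ give
$\kappa_{l+m+n}$ when composed with $\kappa_l\bt\kappa_m\bt\kappa_n$,
so they are equal. Both $\bar\mu(\kappa_0\bt F)$ and
$\bar\mu(F\bt\kappa_0)$ give $\kappa_n$ when composed with $\kappa_n$,
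so they are the identity. Hence $F$ is a monoid.

\emph{The universal property.} Let $(M,\nu,\zeta)$ be a monoid and
$f:V\to M$ a morphism. Let $f_1:V_+\to M$ have components $(\zeta,f)$,
and put $f_n:=\nu^{(n)}f_1^{\bt n}$, where $\nu^{(n)}:M^{\bt n}\to M$
is the iterated product and $\nu^{(0)}=\zeta$. Then
\begin{equation}\label{mult}
f_{m+n}=\nu\,(f_m\bt f_n).
\end{equation}
We have $f_1\eta=f_0$. The unit laws of $M$ give
$f_2\eta_0=f_1=f_2\eta_1$, so $f_2\tau=0$ and $f_2e=f_2$. The family
$(f_n)$ is thus compatible with $\eta$ and $e$, and by \eqref{mult}
with every arrow $V_l\bt\gamma\bt V_m$ of $\D$. We get
$\varphi:F\to M$ with $\varphi\kappa_n=f_n$. It satisfies
$\varphi u=f$ and $\varphi\kappa_0=\zeta$, and it is multiplicative
because
$$\varphi\bar\mu\,(\kappa_m\bt\kappa_n)=f_{m+n}
=\nu\,(\varphi\bt\varphi)(\kappa_m\bt\kappa_n).$$

Let $\psi:F\to M$ be any morphism of monoids with $\psi u=f$. Then
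$\psi\kappa_0=f_0$, and $\psi\kappa_1=f_1$ since $\kappa_1$ has
components $(\kappa_0,u)$. Equation \eqref{mu} gives
$\psi\kappa_{n+1}=\nu(\psi\kappa_n\bt\psi\kappa_1)$. By induction,
$\psi\kappa_n=f_n$ for all $n$, so $\psi=\varphi$.
\end{proof}

\begin{Rq}
The product of \cite[Section~3]{Vallette} is induced by concatenation,
that is, it satisfies \eqref{mu}, and its unit is $j_0=\kappa_0$. So
the monoid of Theorem~\ref{main} is exactly the one constructed there.
Its augmentation is the morphism of monoids $\F(V)\to I$ which extends
$0:V\to I$.
\end{Rq}

\section{Examples}\label{ex}

The following descriptions are only meant to illustrate the proof.

\subsection{Free associative algebra}

For vector spaces with the tensor product, $e$ sends $1\otimes v$ to
$v\otimes1$ and fixes the three other summands of $V_2$. The $e_i$
push the letters of $V$ to the left of the units without changing
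their order. One finds $\widetilde V_n=\bigoplus_{k\le n}V^{\otimes k}$,
and $\F(V)$ is the tensor algebra.

\subsection{Free properad}

For the connected composition product of $\mathbb{S}$-bimodules
\cite[Section~5.1]{Vallette}, the object $V_n$ is spanned by connected
graphs with $n$ levels whose vertices are labelled by $V$ or by $I$.
The idempotent $e$ carries the summand $I\bt V$ of $V_2$ to $V\bt I$,
which moves a lone vertex to the other level, and it fixes all the
remaining graphs. The idempotent $e_i$ performs this move
simultaneously on all the connected components of the subgraph formed
by two consecutive levels. Taking coinvariants is the operation of
forgetting the levels in Vallette's description of the free properad.

\end{document}
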